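\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\allowdisplaybreaks

\title{A short proof of the $n^{-1/3}$ rate for volatility estimation\\ under one-sided errors}
\author{Claude}
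\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bibinger, Jirak and Rei{\ss} showed that the integrated squared volatility of a semi-martingale can be estimated at rate $n^{-1/3}$ from observations lying above its graph. We give a short, self-contained proof for their estimator under their model assumptions. Each local minimum is written as an explicit function of a Brownian path and one exponential variable. It follows that the moment function inverted by the estimator has slope at least $1/2-1/e$, so the bin-width constant no longer has to be large. The error analysis then needs only second-moment bounds and one Taylor inequality. For the truncated estimator, the truncation level must lie strictly above the squared volatility; we show that the original statement fails if equality is allowed.
\end{abstract}

\section{Introduction}

Suppose that a semi-martingale $(X_t,\,t\in[0,1])$ is seen only through points scattered above its graph. In the basic case
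\begin{equation}\label{ito}
X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dW_s ,
\end{equation}
where $W$ is a Brownian motion on a filtered space $(\Omega,\F,(\F_t),\P)$, and the target is $IV=\int_0^1\sigma_t^2\,dt$. Bibinger, Jirak and Rei{\ss} \cite{BJR} introduced this problem to describe ask quotes above an efficient price. They use two observation schemes. In the \emph{PPP model} the data $(T_j,Y_j)$ form, given $X$, a Poisson point process on $[0,1]\times\R$ with intensity
\begin{equation}\label{ppp}
n\lambda\,\1(y\ge X_t)\,dt\,dy,\qquad \lambda>0 .
\end{equation}
In the \emph{regression-type model}
\begin{equation}\label{reg}
T_j=j/n,\qquad Y_j=X_{T_j}+\eps_j,\qquad j=0,\dots,n,
\end{equation}
where the $\eps_j\ge0$ are i.i.d., independent of $X$, and have a distribution function with $F(x)=\lambda x(1+o(1))$ as $x\downarrow0$.

The main theorem of \cite{BJR}, Theorem 3.5 there, states that an estimator built from local minima has error $\OO_\P(n^{-1/3})$ in the PPP model. Its proof rests on eleven auxiliary results, most of which serve one of two purposes. The first is to approximate the conditional survival function of a local minimum, using a time change and tail estimates. The second is to show that a moment function $\Psi$, for which no closed form is known, has a regular inverse. This is done by first-passage decompositions and an expansion valid for large values of a tuning constant $\KK$.

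We need neither approximation. With the noise held fixed, a local minimum is a Lipschitz function of the path, so Doob's inequality suffices to freeze the volatility. Smoothness of $\Psi$ holds because the moments of a local minimum are Laplace transforms. Its monotonicity comes down to comparing two standard deviations, one at least $\sigma/2$ and the other at most $\sigma/e$. This comparison is the main new point, and it works for every $\KK>0$.

The rate $n^{-1/3}$ is faster than the rate $n^{-1/4}$ that is optimal under Gaussian noise \cite{GJ}. Later work on one-sided noise treats spot volatility \cite{B}, jump tests \cite{BHR} and the tail parameter of the noise \cite{BGJ}. The papers \cite{B,BHR} use longer bins, on which the noise is negligible to first order, and refer to \cite{BJR} for the invertibility of the moment function. We know of no other proof of the theorem. Several of our ingredients are borrowed. The estimator, the conditional survival function of a local minimum, the variance formula for $\Psi$ and the plan of combining martingale differences with a Taylor expansion are from \cite{BJR}; see \cite{JR} for such expansions without noise. Pathwise comparison of minima is used for the regression-type model in \cite{B}. The localization is of the standard kind described in \cite[Section 4.4.1]{JP}.

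Section \ref{sec:est} recalls the estimator and Section \ref{sec:rate} states the results. Section \ref{sec:low} records the matching lower bound, and Section \ref{sec:disc} contains some comments. The proof of the main theorem consists of Proposition \ref{prop:law} and Appendices \ref{app:est} and \ref{app:psi}. The remaining appendices treat the regression-type model and the lower bound.

\section{The estimator based on local minima}\label{sec:est}

Fix $\KK,\kappa>0$ and set
\begin{equation}\label{tuning}
h=\KK^{2/3}(n\lambda)^{-2/3},\qquad r=\kappa n^{-1/3},\qquad q=\frac1{2r},\qquad H=\frac hr=2hq .
\end{equation}
Thus $h^{1/2}$, $q^{-1}$ and $H$ are all of order $n^{-1/3}$. As in \cite{BJR}, we take $q$ and $H^{-1}$ to be integers, and also $nh$ in model \eqref{reg}. The local minima and their normalized differences are
\[
m_i=\min\{Y_j:\ (i-1)h\le T_j<ih\},\qquad d_k=h^{-1/2}(m_{2k}-m_{2k-1}),
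\]
for $1\le i\le h^{-1}$ and $1\le k\le(2h)^{-1}$. We number the bins from $1$ rather than $0$, so that the last pair lies in $[0,1]$. The statistic $d_k$ uses the interval $[t_{k-1},t_k)$, where $t_k=2kh$. Groups of $q$ such intervals form blocks of length $H$. For a sequence $(x_k)$, write
\[
[x]_l=\frac1q\sum_{k=(l-1)q+1}^{lq}x_k,\qquad l=1,\dots,H^{-1},
\]
for its average over block $l$.

In the PPP model with $X=\sigma W$ and constant $\sigma\ge0$, define
\begin{equation}\label{psi}
\Psi(\sigma^2)=\E[d_k^2],\qquad \Psi^{-1}(y)=\inf\{v\ge0:\Psi(v)\ge y\}.
\end{equation}
We shall see that $\Psi$ depends on neither $k$ nor $n$, and that $\Psi^{-1}$ is the ordinary inverse, extended by zero below $\Psi(0)$. Any other bounded measurable extension would do. The estimator of \cite{BJR} is
\begin{equation}\label{estimator}
\widetilde{IV}_{n,\tau}=H\sum_{l=1}^{1/H}\Bigl(\Psi^{-1}\bigl([d^2]_l\bigr)\wedge\tau\Bigr),\qquad \tau\in(0,\infty].
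\end{equation}
The value $\tau=\infty$ gives the untruncated version. In model \eqref{reg} the expectation in \eqref{psi} depends on $n$ and is called $\Psi_n(\sigma^2)$. Replacing $\Psi$ by $\Psi_n$ in \eqref{estimator} defines $\widehat{IV}_{n,\tau}$.

\section{The rate of convergence}\label{sec:rate}

We realize the PPP model as $Y_j=X_{T_j}+\eps_j$, where the noise $(T_j,\eps_j)$ is a Poisson process of constant intensity $n\lambda$ on $[0,1]\times[0,\infty)$, independent of $\F$. A vertical shear preserves Lebesgue measure, so these data have conditional intensity \eqref{ppp}. Since $IV$ is a function of $X$, the law of the estimation error does not depend on the realization. In model \eqref{reg} we likewise take the noise independent of $\F$.

Let $d_k(f)$ be the statistic obtained from a path $f$ in place of $X$, with the same noise. It depends only on the increments of $f$ on $[t_{k-1},t_k)$. Comparing the minima term by term gives
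\begin{equation}\label{lip}
|d_k(f+\phi)-d_k(f)|\le 2h^{-1/2}\sup_{t_{k-1}\le t< t_k}|\phi_t-\phi_{t_{k-1}}| .
\end{equation}

Next we describe the law of $d_k(\sigma W)$. Let $B$ be a standard Brownian motion on $[0,1]$, with minimum $\underline B$ and average $\bar B=\int_0^1B_t\,dt$. The area
\[
A(x)=\int_0^1(x-B_t)_+\,dt
\]
is a convex, strictly increasing bijection from $[\underline B,\infty)$ to $[0,\infty)$. Its inverse $L$ is continuous, increasing and concave. One may picture $L(y)$ as the level reached by a volume $y$ of water standing on the graph of $B$.

\begin{prop}\label{prop:law}
Let $Z$ be a standard exponential variable independent of $B$, and put
\[
R=\sigma L\Bigl(\frac{Z}{\KK\sigma}\Bigr)\quad\text{for }\sigma>0,\qquad R=Z/\KK\quad\text{for }\sigma=0.
\]
In the PPP model, $d_k(\sigma W)$ is distributed as the difference of two independent copies of $R$. In particular $\Psi(\sigma^2)=2\Var(R)$. Moreover,
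\begin{equation}\label{sandwich}
\sigma\underline B\le R-Z/\KK\le\sigma\bar B .
\end{equation}
\end{prop}

\begin{proof}
Measure both minima from the value of $\sigma W$ at the common endpoint of the two bins, and divide by $h^{1/2}$. Running time forwards and backwards from that endpoint gives two independent Brownian motions, and the noise in the two bins is independent. So the two normalized minima are i.i.d. Given the rescaled Brownian motion $B$ of its bin, each exceeds $x$ with the Poisson void probability
\[
\exp\Bigl(-n\lambda h^{3/2}\int_0^1(x-\sigma B_t)_+\,dt\Bigr).
\]
For $\sigma>0$ this is $\exp(-\KK\sigma A(x/\sigma))=\P(R>x\mid B)$, and for $\sigma=0$ it is $\P(Z/\KK>x)$. Finally, $x-\bar B\le A(x)\le x-\underline B$ for $x\ge\underline B$. Hence $\underline B\le L(y)-y\le\bar B$, which gives \eqref{sandwich}.
\end{proof}

This representation yields all that we need to know about $\Psi$.

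\begin{prop}\label{prop:psi}
For every $\KK>0$, the function $\Psi$ is continuous on $[0,\infty)$ and infinitely differentiable on $(0,\infty)$, with
\[
\Psi'(v)\ge\frac12-\frac1e>\frac18\qquad\text{for all }v>0 .
\]
\end{prop}

The following is Assumption 3.4 of \cite{BJR}, without the requirement that $\KK$ be large.

\begin{assump}\label{ass}
We have $X=X^c+J^X$ and $\sigma=\sigma^c+J^\sigma$, where $X^c$ is the right-hand side of \eqref{ito} and
\[
\sigma^c_t=\sigma_0+\int_0^t\tilde a_s\,ds+\int_0^t\tilde\sigma_s\,dW_s+\int_0^t\tilde\eta_s\,dW_s^\perp .
\]
Here $W^\perp$ is an $(\F_t)$-Brownian motion independent of $W$, and $a,\tilde a,\tilde\sigma,\tilde\eta$ are bounded and progressively measurable. The processes $J^X,J^\sigma$ are adapted right-continuous step processes with almost surely finitely many jumps. Almost surely $\inf_t\sigma_t\ge\sigma_-$ for a constant $\sigma_->0$.
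\end{assump}

\begin{thm}\label{thm:main}
Consider the PPP model under Assumption \ref{ass}, with any $\KK,\kappa>0$ in \eqref{tuning}. Then
\[
\widetilde{IV}_{n,\tau}-\int_0^1\sigma_t^2\,dt=\OO_\P\bigl(n^{-1/3}\bigr)
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is continuous and $\tau=\infty$;
\item[(ii)] $\sup_{t\in[0,1]}\sigma_t^2<\tau<\infty$ almost surely.
\end{enumerate}
\end{thm}

The volatility may jump in both cases. The same argument gives Corollary 3.6 of \cite{BJR}.

\begin{cor}\label{cor:reg}
In the regression-type model, suppose that $\Psi_n$ is finite, as the definition of the estimator requires. Then Theorem \ref{thm:main} holds for $\widehat{IV}_{n,\tau}$.
\end{cor}

\begin{rem}\label{rem:tau}
In \cite{BJR}, case (ii) is stated with $\sup_t\sigma_t^2\le\tau$. In that form it is false, whatever the value of $\KK$. Take $X=\sqrt\tau\,W$, so that
\[
IV-\widetilde{IV}_{n,\tau}=H\sum_l\bigl(\tau-\Psi^{-1}([d^2]_l)\bigr)_+ .
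\]
The $d_k^2$ are i.i.d., their law does not depend on $n$, and they have mean $\Psi(\tau)$ and finite positive variance. By the central limit theorem, $\P([d^2]_l\le\Psi(\tau)-q^{-1/2})\to p>0$. The blocks are independent, so with probability tending to one this event occurs in at least a fraction $p/2$ of them. For each such block the summand is at least a fixed positive multiple of $q^{-1/2}$. The error is therefore at least of order $n^{-1/6}$. If a bound on $\sigma^2$ may be attained, one should truncate at any larger level, and then (ii) applies.
\end{rem}

\section{The matching lower bound}\label{sec:low}

The rate cannot be improved, even for constant volatility.

\begin{thm}\label{thm:low}
Let $\P_{\sigma^2}$ be the law of the data in the PPP model with $\lambda=1$ and $X=\sigma W$. For all $\sigma_0,\delta>0$,
\[
\liminf_{n\to\infty}\ \inf_{\hat\sigma_n^2}\ \max_{\sigma^2\in\{\sigma_0^2,\,\sigma_0^2+\delta n^{-1/3}\}}
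\P_{\sigma^2}\Bigl(|\hat\sigma_n^2-\sigma^2|\ge\tfrac12\delta n^{-1/3}\Bigr)>0,
\]
where $\hat\sigma_n^2$ ranges over all estimators.
\end{thm}

For some $\delta>0$, this is Theorem 4.1 of \cite{BJR}. We have inserted the factor $\frac12$, without which the midpoint of the two hypotheses would be a counterexample. For completeness, Appendix \ref{app:low} gives a condensed form of their proof. Its idea, to smooth the edge of the intensity and reveal $X$ at the times of the removed points, is theirs.

\section{Discussion}\label{sec:disc}

The semi-martingale structure of $\sigma$ enters the proof only through the increment bound \eqref{incr} below. In particular, It\^o's formula is not used. Steps 2--4 of Appendix \ref{app:est} give the rate $n^{-1/3}$ in $L^1$ for the process \eqref{ito} with bounded drift and any progressively measurable positive volatility satisfying \eqref{incr}.

In \cite{BJR} the admissible values of $\KK$ depend on the lower bound $\sigma_-$, and invertibility of $\Psi$ for smaller $\KK$ is observed only numerically. Proposition \ref{prop:psi} confirms that observation. Proposition \ref{prop:law} also gives the scaling relation $\Psi_{\KK}(v)=\KK^{-2}\Psi_1(\KK^2v)$, where the index shows the value of $\KK$. Our bounds for the PPP model are thus locally uniform in $\KK$ and $\kappa$, so these constants may be adjusted with $n$ to make $q$ and $H^{-1}$ integers.

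\appendix

\section{Proofs for Section \ref{sec:rate}}

We write $x\lesssim y$ or $x=\OO(y)$ for bounds with a deterministic constant that does not depend on $n$ or on any running index. The $L^p(\P)$ norm is $\|\cdot\|_p$, the standard deviation is $\sd$, and $B^*=\max_{t\le1}|B_t|$.

\subsection{Error analysis of the estimator}\label{app:est}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: reductions.}
In case (ii), replace $X$ by $X^c$ and keep the noise. Only blocks containing a jump of $X$ are affected, and each changes the estimator by $\OO(H)$ because of the truncation. The total change is $\OO_\P(n^{-1/3})$. In both cases we may thus assume that $X$ is continuous and $\sup_t\sigma_t^2<\tau\le\infty$.

Let $\mathcal N_t$ count the jumps of $\sigma$ up to time $t$, and let $\varrho_M$ be the time of the $M$th jump, or $\infty$ if there is none. Choose $c_M\uparrow\sqrt\tau$ with $\sigma_-\le c_M<\sqrt\tau$, and put $\sigma^M_t=\sigma_{t\wedge\varrho_M}\wedge c_M$. For $s\le t$,
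\[
|\sigma^M_t-\sigma^M_s|\le|\sigma^c_t-\sigma^c_s|+c_M\1(\mathcal N_t\wedge M>\mathcal N_s\wedge M).
\]
On the event $\{\mathcal N_1<M,\ \sup_t\sigma_t\le c_M\}$, replacing $\sigma$ by $\sigma^M$ in \eqref{ito} changes neither $X$ nor $IV$, almost surely. This event does not depend on $n$, and its probability tends to one as $M\to\infty$. So it suffices to work with $\sigma^M$ for fixed $M$. Taking $\Gamma(t)=t+\E[\mathcal N_t\wedge M]$, we may therefore assume that
\begin{equation}\label{incr}
\sigma_t^2\in I,\qquad (t-s)+\E[(\sigma_t-\sigma_s)^2]\lesssim\Gamma(t)-\Gamma(s)\qquad(0\le s\le t\le1),
\end{equation}
for a compact interval $I\subset(0,\tau)$ and a bounded increasing function $\Gamma$. We show that \eqref{incr} implies $\E|\widetilde{IV}_{n,\tau}-IV|\lesssim n^{-1/3}$.

\medskip\noindent\emph{Step 2: freezing the volatility.}
Let $v_k=\sigma^2_{t_{k-1}}$, $u_l=\sigma^2_{(l-1)H}$ and $\tilde d_k=d_k(\sigma_{t_{k-1}}W)$. For $k$ in block $l$, write
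\[
d_k^2-\Psi(u_l)=\underbrace{d_k^2-\tilde d_k^2}_{\alpha_k}+\underbrace{\tilde d_k^2-\Psi(v_k)}_{\zeta_k}+\underbrace{\Psi(v_k)-\Psi(u_l)}_{\gamma_k}.
\]

Let $\GG_k$ be generated by $\F_{t_k}$ and the noise before time $t_k$. The increments of $W$ and the noise on $[t_{k-1},t_k)$ are jointly independent of $\GG_{k-1}$. Hence $\E[\tilde d_k^2\mid\GG_{k-1}]=\Psi(v_k)$, and $\E[\tilde d_k^4]\lesssim1$ by \eqref{sandwich}. So the $\zeta_k$ are martingale differences with bounded variances, and
\begin{equation}\label{zeta}
\E\bigl([\zeta]_l^2\bigr)\lesssim q^{-1}.
\end{equation}

Apply \eqref{lip} with $\phi=X-\sigma_{t_{k-1}}W$. Doob's inequality and \eqref{incr} give
\[
\E[(d_k-\tilde d_k)^2]\lesssim h^{-1}\Bigl(h^2+\int_{t_{k-1}}^{t_k}\E[(\sigma_t-\sigma_{t_{k-1}})^2]\,dt\Bigr)\lesssim\Gamma(t_k)-\Gamma(t_{k-1}).
\]
These bounds telescope. Since $|\alpha_k|\le(1+h^{-1/2})(d_k-\tilde d_k)^2+h^{1/2}\tilde d_k^2$, we obtain
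\begin{equation}\label{alpha}
H\sum_l\E\bigl([\,|\alpha|\,]_l\bigr)=2h\sum_k\E|\alpha_k|\lesssim h^{1/2}.
\end{equation}

As $\Psi$ is Lipschitz on $I$, \eqref{incr} also gives
\begin{equation}\label{gamma}
H\sum_l\E\bigl([\gamma^2]_l\bigr)\lesssim H\sum_l\bigl(\Gamma(lH)-\Gamma((l-1)H)\bigr)\lesssim H .
\end{equation}

\medskip\noindent\emph{Step 3: linearization.}
Put $g=\Psi^{-1}\wedge\tau$. For all $u\in I$ and all $z\ge-\Psi(u)$,
\begin{equation}\label{taylor}
\Bigl|g(\Psi(u)+z)-u-\frac{z}{\Psi'(u)}\Bigr|\lesssim|z|\wedge z^2 .
\end{equation}
Indeed, by Proposition \ref{prop:psi} and because $I\subset(0,\tau)$ is compact, $g$ is the smooth inverse of $\Psi$ on a neighbourhood of $\Psi(I)$. Thus Taylor's formula gives \eqref{taylor} for $|z|\le c$, with some $c>0$. For $|z|>c$, the bound $0\le g(y)\le8y$ shows that the left-hand side is $\OO(1+|z|)$, which suffices.

Use \eqref{taylor} at $u=u_l$, first with $z=[\alpha]_l+[\zeta]_l+[\gamma]_l$ and then with $z=\gamma_k$. Since $|x+y|\wedge(x+y)^2\le2|x|+4y^2$ and $g(\Psi(v_k))=v_k$, this yields
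\begin{align*}
g([d^2]_l)&=u_l+\frac{[\zeta]_l+[\gamma]_l}{\Psi'(u_l)}+\OO\bigl([\,|\alpha|\,]_l+[\zeta]_l^2+[\gamma^2]_l\bigr),\\
v_k&=u_l+\frac{\gamma_k}{\Psi'(u_l)}+\OO(\gamma_k^2).
\end{align*}
Average the second line over the block and subtract it from the first. The terms linear in $\gamma$ cancel, leaving
\begin{equation}\label{expansion}
g([d^2]_l)-[v]_l=\frac{[\zeta]_l}{\Psi'(u_l)}+\OO\bigl([\,|\alpha|\,]_l+[\zeta]_l^2+[\gamma^2]_l\bigr).
\end{equation}

\medskip\noindent\emph{Step 4: summation.}
Multiply \eqref{expansion} by $H$ and sum over $l$. The weight $1/\Psi'(u_l)\le8$ is $\GG_{(l-1)q}$-measurable, so the leading terms are orthogonal. By \eqref{zeta}, their contribution has $L^2$ norm $\OO((H/q)^{1/2})=\OO(h^{1/2})$. The remainders are bounded by \eqref{zeta}--\eqref{gamma}. Hence
\[
\E\Bigl|\widetilde{IV}_{n,\tau}-2h\sum_kv_k\Bigr|\lesssim h^{1/2}+q^{-1}+H\lesssim n^{-1/3}.
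\]
Finally, Jensen's inequality and \eqref{incr} give
\[
\E\Bigl[\Bigl(IV-2h\sum_kv_k\Bigr)^2\Bigr]\le\sum_k\int_{t_{k-1}}^{t_k}\E[(\sigma_t^2-v_k)^2]\,dt\lesssim h\lesssim n^{-2/3}.\qedhere
\]
\end{proof}

\subsection{Smoothness and monotonicity of \texorpdfstring{$\Psi$}{Psi}}\label{app:psi}

\begin{proof}[Proof of Proposition \ref{prop:psi}]
Continuity at zero follows from \eqref{sandwich}. For $\sigma>0$ and $p=1,2$,
\begin{equation}\label{laplace}
\E[R^p\mid B]=\KK\sigma^{p+1}\int_0^\infty L(y)^p e^{-\KK\sigma y}\,dy .
\end{equation}
Here $L$ does not depend on $\sigma$, and $|L(y)|\le y+B^*$. This bound justifies differentiating in $\sigma$, any number of times, under the integral and under the expectations below. In particular $\Psi$ is smooth on $(0,\infty)$. With $\mu=\E[R\mid B]$ we have
\begin{equation}\label{split}
\tfrac12\Psi(\sigma^2)=\E[\Var(R\mid B)]+\Var(\mu).
\end{equation}

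The first term is non-decreasing in $\sigma$. Indeed, for an independent copy $Z'$ of $Z$,
\[
\Var(R\mid B)=\frac1{2\KK^2}\,\E\biggl[\Bigl(\int_{Z\wedge Z'}^{Z\vee Z'}L'\Bigl(\frac z{\KK\sigma}\Bigr)dz\Bigr)^2\biggm| B\biggr],
\]
and the right derivative $L'$ is non-negative and non-increasing.

For the second term, differentiate \eqref{laplace} with $p=1$:
\[
\sigma\,\partial_\sigma\mu=\E[(2-Z)R\mid B]=\mu+\nu,\qquad\text{where }\nu=\E[(1-Z)R\mid B].
\]
We claim that
\begin{equation}\label{twosd}
\sd(\mu)\ge\sigma/2,\qquad\sd(\nu)\le\sigma/e .
\end{equation}
The proposition then follows from \eqref{split} and the Cauchy--Schwarz inequality:
\[
\sigma^2\Psi'(\sigma^2)\ge\sigma\,\partial_\sigma\Var(\mu)=2\Cov(\mu,\mu+\nu)\ge2\sd(\mu)\bigl(\sd(\mu)-\sd(\nu)\bigr)\ge\sigma^2\Bigl(\frac12-\frac1e\Bigr).
\]

To prove the first bound in \eqref{twosd}, replace $B$ by the Brownian motion $(B_{1-t}-B_1)_{t\le1}$. This turns $L$ into $L-B_1$. Hence $\mu-\sigma B_1$ has the same law as $\mu$, and
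\[
\sigma=\sd(\sigma B_1)\le\sd(\mu)+\sd(\mu-\sigma B_1)=2\sd(\mu).
\]

For the second bound, $\E[(1-Z)Z]=-1$ gives
\[
\nu+1/\KK=\E\bigl[(1-Z)(R-Z/\KK)\bigm| B\bigr].
\]
The positive and negative parts of $1-Z$ both have mean $1/e$. By \eqref{sandwich}, therefore,
\[
|\nu+1/\KK|\le\frac\sigma e(\bar B-\underline B)=\frac\sigma e\int_0^1(B_t-\underline B)\,dt .
\]
Now $B_t-\underline B$ is the larger of $\max_{s\le t}(B_t-B_s)$ and $\max_{t\le s\le 1}(B_t-B_s)$. By the reflection principle these have second moments $t$ and $1-t$. Thus $\|B_t-\underline B\|_2\le1$, and $\sd(\nu)\le\|\nu+1/\KK\|_2\le\sigma/e$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{The regression-type model}\label{app:reg}

\begin{lem}\label{lem:reg}
In the setting of Corollary \ref{cor:reg}, the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] $\E[d_k(\sigma W)^4]\lesssim1$, uniformly for $\sigma$ in bounded sets.
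\item[(b)] $\Psi_n(v)\ge v/2$, and $\Psi_n\to\Psi$ locally uniformly on $[0,\infty)$.
\item[(c)] $\Psi_n$ is twice differentiable on $(0,\infty)$, with $|\Psi_n''|\lesssim1$ on compact subsets.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=nh$ and $\xi_i=h^{-1/2}\eps_i$, and note that $h^{1/2}=\KK/(\lambda N)$. Put
\[
R_n=\min_{0\le i<N}(\sigma B_{i/N}+\xi_i).
\]
Then $d_k(\sigma W)$ is distributed as the difference of two independent copies of $R_n$, plus an independent centred normal variable of variance $\sigma^2/N$. The latter is the step between the two bins. Hence $\Psi_n(\sigma^2)=2\Var(R_n)+\sigma^2/N$. Let $\xi_{(1)}\le\dots\le\xi_{(N)}$ be the ordered errors, so that $|R_n-\xi_{(1)}|\le\sigma B^*$.

(a) Finiteness of one $\Psi_n$ forces $(1-F(x))^N=\OO(x^{-2})$ for the corresponding $N$. Together with $F(x)\sim\lambda x$ at zero, this shows that $-\log(1-F(x))/\log(1+x)$ is bounded below on $(0,\infty)$ by some $\theta>0$. For $N\ge N_0$ we get
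\[
\P(\xi_{(1)}>x)\le\Bigl(1+\frac{\KK x}{\lambda N}\Bigr)^{-\theta N}\le\Bigl(1+\frac{\KK x}{\lambda N_0}\Bigr)^{-\theta N_0}.
\]
As $N_0$ is arbitrary, each fixed moment of $\xi_{(1)}$, and hence of $R_n$, is bounded for large $n$.

(b) By time reversal, $R_n$ and $R_n-\sigma B_{1-1/N}$ have the same law. As in Appendix \ref{app:psi}, this gives $4\Var(R_n)\ge\sigma^2(1-1/N)$, so $\Psi_n(v)\ge v/2$. Next, as in \cite[Proposition 3.2]{BJR}, taking logarithms produces a Riemann sum, and
\[
\P(R_n>x\mid B)=\prod_{i<N}\Bigl(1-F\bigl(h^{1/2}(x-\sigma B_{i/N})\bigr)\Bigr)\longrightarrow\exp\Bigl(-\KK\int_0^1(x-\sigma B_t)_+\,dt\Bigr).
\]
So $R_n\to R$ in law, and the moment bounds give $\Psi_n\to\Psi$ pointwise. The convergence is locally uniform because, by \eqref{lip}, the functions $\sigma\mapsto\Psi_n(\sigma^2)^{1/2}$ have a common Lipschitz constant.

(c) It suffices to bound the first two derivatives of $\E[R_n^p]$, $p=1,2$, for $\sigma$ in a compact subset of $(0,\bar\sigma)$, where $\bar\sigma<\infty$. Let $R_{(j)}$ be the minimum defining $R_n$, restricted to the $j$ indices with the smallest errors, with ties broken by index. Set $R_{(0)}=0$. Then $R_n^p=\sum_{j=1}^ND_j$, where $D_j=R_{(j)}^p-R_{(j-1)}^p$. An observation whose error exceeds $S=\xi_{(1)}+2\bar\sigma B^*$ cannot lower the minimum, so
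\[
|D_j|\le2S^p\,\1(\xi_{(j)}\le S).
\]
Since $F(x)/x$ is bounded, $NF(h^{1/2}x)\le Cx$ for all $x\ge0$ and some constant $C$. Therefore
\[
\P(\xi_{(j)}\le S)\le\P(S>\sqrt j)+\P(\xi_{(j)}\le\sqrt j)\le\frac{\E[S^{32}]}{j^{16}}+\frac{(C\sqrt j)^j}{j!}\lesssim j^{-16}.
\]
By H\"older's inequality, the bound on $|D_j|$ has $L^2$ norm $\OO(j^{-4})$.

Given the errors, $D_j$ depends on only $j$ values of $\sigma B$. It can thus be represented as a fixed function of $\sigma G$, with $G$ standard normal in $\R^j$. The first two $\sigma$-derivatives of the density of $\sigma G$, divided by that density, are
\[
\sigma^{-1}\bigl(|G|^2-j\bigr)\qquad\text{and}\qquad\sigma^{-2}\bigl((|G|^2-j)^2-3|G|^2+j\bigr).
\]
Both have $L^2$ norm $\OO(j)$. Differentiate the density, apply the Cauchy--Schwarz inequality and average over the errors. The bound on $|D_j|$, which does not depend on $\sigma$, provides the domination. It follows that the first two derivatives of $\E[D_j]$ are $\OO(j^{-3})$, which is summable.
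\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Choose a compact interval $I'\subset(0,\tau)$ containing the interval $I$ of \eqref{incr} in its interior. Uniform convergence together with bounded second derivatives implies convergence of first derivatives. So (b) and (c) give $\Psi_n'\to\Psi'$ uniformly on $I'$, and $1/8\le\Psi_n'\lesssim1$ there for large $n$.

Since $\Psi$ is strictly increasing, (b) also provides $c>0$ such that, for large $n$, the $c$-neighbourhood of $\Psi_n(I)$ is contained in $\Psi_n(I')$ and lies above all values of $\Psi_n$ on $[0,\min I']$. On this neighbourhood $\Psi_n^{-1}\wedge\tau$ is the inverse of $\Psi_n|_{I'}$, and its second derivative is bounded uniformly in $n$. Moreover, $\Psi_n^{-1}(y)\le2y$ for all $y\ge0$. Thus \eqref{taylor} holds for $\Psi_n$, uniformly in large $n$. The proof in Appendix \ref{app:est} now applies with $\Psi_n$ in place of $\Psi$ and (a) in place of \eqref{sandwich}.
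\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{app:low}

Let $\sigma_1^2=\sigma_0^2+\delta n^{-1/3}$ and $\eta=\sigma_1-\sigma_0=\OO(n^{-1/3})$. We use three standard facts about the Hellinger affinity $\rho(P,Q)=\int\sqrt{dP\,dQ}$.
\begin{itemize}
\item The two error probabilities of any test between $P$ and $Q$ sum to at least $\rho^2/2$; see \cite[Lemma 2.3]{T}.
\item For $N(0,\sigma_0^2)$ and $N(0,\sigma_1^2)$, we have $\rho=(1+\eta^2/(2\sigma_0\sigma_1))^{-1/2}\ge\exp(-\eta^2/(4\sigma_0^2))$.
\item For Poisson processes with bounded intensities $\lambda_0,\lambda_1$ that agree outside a bounded set, $\rho=\exp(-\frac12\int(\sqrt{\lambda_0}-\sqrt{\lambda_1})^2)$.
\end{itemize}
Comparing $\hat\sigma_n^2$ with the midpoint of the hypotheses defines a test. So it suffices to bound $\rho$ away from zero in an experiment from which the data can be recovered.

Put $b=n^{-1/3}$ and $\varphi(x)=(x_+/b)\wedge1$. Mark each noise point $(T_j,\eps_j)$ independently with probability $1-\varphi(\eps_j)^2$. The marked times form a Poisson process of rate $\omega=2nb/3$; let $J$ be their number. Let $\ell$ interpolate $X$ linearly between time $0$ and the successive marked times, and stay constant after the last one. Write $X=\ell+\sigma\beta$. Given the marked points, $\beta$ is independent of $\ell$ and consists of standard Brownian bridges followed by a Brownian motion. Its conditional variance at $t$ is at most the time since the preceding knot, so $\E[\beta_t^2]\le1/\omega$.

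Now reveal, in this order, the marked noise points together with $\beta$, then $\ell$, and then the unmarked observations. These determine the data, because $X=\ell$ at the marked times. The law of the first part does not depend on $\sigma$. Given that part, $\ell$ is equivalent to $J$ independent $N(0,\sigma^2)$ variables. Given also $\ell$, the unmarked observations form a Poisson process of intensity $n\varphi(y-\ell_t-\sigma\beta_t)^2$. Since
\[
\int_\R(\varphi(y)-\varphi(y-z))^2\,dy\le z^2\int_\R\varphi'(y)^2\,dy=z^2/b,
\]
the two affinity formulas and Jensen's inequality give
\[
\rho\ge\E\Bigl[\exp\Bigl(-\frac{J\eta^2}{4\sigma_0^2}-\frac{n\eta^2}{2b}\int_0^1\beta_t^2\,dt\Bigr)\Bigr]\ge\exp\Bigl(-\eta^2\Bigl(\frac{\omega}{4\sigma_0^2}+\frac n{2b\omega}\Bigr)\Bigr).
\]
Both $\omega$ and $n/(b\omega)$ are of order $n^{2/3}$, so the exponent is bounded. \qed

\end{document}
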